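\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Markov Convexity Without Renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Banach space is Markov $p$--convex exactly when it has an equivalent norm satisfying a four-point condition, the $p$--fork inequality. We show that this renorming theorem has no counterpart for metric spaces, even if the exponent may change and the space is a graph of bounded degree. We construct a connected graph of maximum degree three which is a Lipschitz quotient of a subset of Hilbert space, hence Markov $2$--convex, and on which no equivalent metric satisfies any fork inequality. In fact, every equivalent metric has an asymptotic cone with branching geodesics. The finite versions of the example are asymptotically as hard to renorm as any space of the same aspect ratio.
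\end{abstract}

\section{Introduction}\label{sec:intro}

Renorming theorems turn a property that is invariant under isomorphism into an exact inequality, at the price of changing the norm. The classical instances are due to Enflo \cite{Enflo} and Pisier \cite{Pisier}: a superreflexive Banach space has an equivalent uniformly convex norm, and this norm can be taken \emph{$p$--uniformly convex} for some $p\in[2,\infty)$, i.e., with modulus of convexity at least a constant times $\varepsilon^p$.

The Ribe program seeks to express such properties through distances alone, and then to carry the linear theory over to metric spaces (see, e.g., \cite{Naor}). Bourgain \cite{Bourgain} found a metric description of superreflexivity. The exponent $p$ is captured by \emph{Markov $p$--convexity}, a bi-Lipschitz invariant introduced by Lee, Naor and Peres \cite{LNP}. It bounds the total amount, over all time scales, by which two copies of a Markov chain drift apart after a common past.

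\vspace{2mm}
\noindent\textbf{Theorem (\cite{LNP,MN}).} A Banach space is Markov $p$--convex if and only if it has an equivalent $p$--uniformly convex norm.
\vspace{2mm}

The exact inequality also has a metric form. Mendel and Naor \cite{MN} showed that a $p$--uniformly convex norm satisfies, for some $K$ and all points $x,y,z,w$,
\begin{equation}\label{eq:fork}
\frac{d(x,z)^p+d(x,w)^p}{2^{p-1}}+\frac{d(z,w)^p}{K^p}\le 2d(x,y)^p+d(y,z)^p+d(y,w)^p ,
\end{equation}
and they deduced Markov $p$--convexity from \eqref{eq:fork} alone. As in \cite{BG}, we call \eqref{eq:fork} the \emph{$p$--fork inequality}. It says that if $y$ is nearly a midpoint of $x,z$ and also of $x,w$, then $z$ and $w$ are close.

\subsection{The Nonlinear Renorming Problem}

By these results, a Banach space is Markov $p$--convex if and only if some bi-Lipschitz equivalent metric on it satisfies the $p$--fork inequality. This statement no longer mentions the linear structure, and its ``if'' part holds for all metric spaces. The remaining part would be a nonlinear version of the theorems of Enflo and Pisier (see \cite{MN,BG} for the context).

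\vspace{2mm}
\noindent\textbf{Problem.} Does every Markov $p$--convex metric space admit an equivalent metric satisfying the $p$--fork inequality?
\vspace{2mm}

There is positive evidence outside Banach spaces. For $p\ge2$, a geodesic metric tree with finitely many edges embeds into $L_p$ with distortion bounded in terms of $p$ and its Markov $p$--convexity constant \cite{LNP}, and so inherits a metric satisfying \eqref{eq:fork}. We show that the general answer is nevertheless negative. The example rests on two observations.

\paragraph{First observation:} a fork inequality imposes a loss of length on pairs of paths. If two straight paths share a segment and then separate, a metric satisfying \eqref{eq:fork} has to shorten at least one of them. We arrange a \emph{finite} family of straight paths in which every path has such a partner at every dyadic scale and location. By averaging, some path is shortened too often.

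\paragraph{Second observation:} Markov convexity passes from a covering space to its quotient. The universal cover of our family is a tree. Once a root is chosen, the losses can be distributed so that each path suffers only a bounded total, and the cover embeds into Hilbert space. The choice of root is not compatible with the covering map, but Markov convexity does not require it to be.

\medskip
Several tools are borrowed. Finding almost isometric forks by pigeonholing over scales goes back to Matou\v{s}ek \cite{Matousek}, and the telescoping use of \eqref{eq:fork} is from \cite{MN}. Embedding a rooted tree by giving each path of a decomposition its own coordinate is the method of \cite{LMS,Matousek}. Our metric on the cover is modelled on the norm of James's tree space \cite{James}.

\subsection{Outline and Main Results}

Section \ref{sec:background} collects the background. In Section \ref{sec:construction} we construct finite metric spaces $X_n$ and show that they are Lipschitz quotients of subsets of Hilbert space, with constants independent of $n$ (Theorem \ref{thm:quotient}). In Section \ref{sec:renorming} we prove that a metric on $X_n$ at distortion $D$ satisfying the $q$--fork inequality with constant $K$ has $DK\ge(n/4)^{1/q}$ (Theorem \ref{thm:lower}). We then assemble the $X_n$ into a single graph of maximum degree three, which answers the Problem (Theorem \ref{thm:main}). Section \ref{sec:consequences} shows that the bound is sharp and gives further consequences. One technical proof is deferred to the appendix.

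\section{Background}\label{sec:background}

Statements labelled ``Proposition'' are known, and we use them without proof.

\subsection{Markov Convexity and Forks}

Given a Markov chain $(Z_t)_{t\in\Z}$ and $s\in\Z$, let $\widetilde Z_t(s)$ be the process that equals $Z_t$ for $t\le s$ and afterwards evolves independently with the same transition probabilities.

\begin{definition}[Markov convexity]
A metric space $(X,d)$ is \emph{Markov $p$--convex} with constant $\Pi$ if, for every Markov chain and every map $f$ from its state space to $X$,
\[
\sum_{k\ge0}\sum_{t\in\Z}\frac{\E\,d\big(f(Z_t),f(\widetilde Z_t(t-2^k))\big)^p}{2^{kp}}
\le \Pi^p\sum_{t\in\Z}\E\,d\big(f(Z_t),f(Z_{t-1})\big)^p .
\]
The least such $\Pi$ is denoted $\Pi_p(X)$.
\end{definition}

\begin{definition}[Renorming]
A metric $d'$ on $X$ is \emph{$D$--equivalent} to $d$ if $d\le\lambda d'\le Dd$ for some $\lambda>0$. It is \emph{equivalent} to $d$ if this holds for some $D$. A \emph{$q$--fork renorming} of $(X,d)$ is an equivalent metric that satisfies \eqref{eq:fork} with exponent $q$ and some constant $K$.
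\end{definition}

Since \eqref{eq:fork} is homogeneous, we may always take $\lambda=1$.

\begin{example}\label{ex:hilbert}
Hilbert space satisfies the $2$--fork inequality with $K=2$. Indeed,
\[
\norm{x-y}^2+\norm{y-z}^2-\tfrac12\norm{x-z}^2=\tfrac12\norm{x-2y+z}^2 .
\]
The same identity holds with $w$ in place of $z$, and the two right-hand sides add up to at least $\frac14\norm{z-w}^2$.
\end{example}

An \emph{asymptotic cone} of $(X,d)$ is an ultralimit of pointed spaces $(X,d/r_n,x_n)$ with $r_n\to\infty$ and arbitrary base points $x_n$. A space has \emph{branching geodesics} if it contains two constant-speed geodesics $\gamma,\gamma'$ defined on $[0,1]$ that agree on $[0,\frac12]$ and have $\gamma(1)\ne\gamma'(1)$.

\subsection{Lipschitz Quotients}

\begin{definition}[Hilbert quotient]
Let $a,b\ge1$. A metric space $(X,d)$ is an \emph{$(a,b)$--Hilbert quotient} if there are a subset $A$ of a Hilbert space and a surjection $\pi:A\to X$ such that:
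\begin{enumerate}
\item $d(\pi u,\pi v)\le a\norm{u-v}$ for all $u,v\in A$;
\item for all $u\in A$ and $y\in X$ there is $v\in\pi^{-1}(y)$ with $\norm{u-v}\le b\,d(\pi u,y)$.
\end{enumerate}
\end{definition}

In other words, $\pi$ is a Lipschitz quotient map. Hilbert space is Markov $2$--convex \cite{LNP}, and Markov convexity is preserved by Lipschitz quotients \cite{MN}. Together these facts give the following.

\begin{proposition}\label{prop:markov}
There is an absolute constant $C$ such that $\Pi_2(X)\le Cab$ for every $(a,b)$--Hilbert quotient $X$.
\end{proposition}

We also need to truncate Hilbertian distances.

\begin{proposition}[\cite{Schoenberg}]\label{prop:gauss}
For every Hilbert space $\mathcal H$ and $N>0$ there is a map $\psi$ from $\mathcal H$ to the sphere of radius $N$ of a Hilbert space with
$\norm{\psi u-\psi v}^2=2N^2\big(1-e^{-\norm{u-v}^2/N^2}\big)$. In particular,
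\[
\min\{N,\norm{u-v}\}\le\norm{\psi u-\psi v}\le\sqrt2\,\min\{N,\norm{u-v}\}.
\]
\end{proposition}

\section{Spaces of Overlapping Lines}\label{sec:construction}

Throughout this section we fix $n\ge1$ and put $N=2^n$. In Subsection \ref{sub:lines} we define a finite graph with a distinguished family of paths. In Subsection \ref{sub:cover} we put a metric on its universal cover and embed the cover into Hilbert space. In Subsection \ref{sub:finite} we return to a finite quotient.

\subsection{Lines and Partners}\label{sub:lines}

For $0\le k\le n$, let $\Dy_k$ be the set of intervals $[i2^k,(i+1)2^k]\subseteq[0,N]$ with $i\in\Z$, and let $\Dy=\Dy_1\cup\dots\cup\Dy_n$. We write $l_I$, $m_I$, $r_I$ for the left endpoint, midpoint and right endpoint of $I$, and $I^-=[l_I,m_I]$ for its left half. For $\beta\in\{0,1\}^{\Dy}$ and $I\in\Dy$, let $\beta^I$ be obtained from $\beta$ by flipping the bit $\beta_I$.

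\begin{definition}[Base graph]
For each $\beta\in\{0,1\}^{\Dy}$ take a path $\ell_\beta$ whose vertices have \emph{positions} $0,1,\dots,N$. The graph $Y$ is obtained by identifying, for all $\beta$ and all $I\in\Dy$, the parts of $\ell_\beta$ and $\ell_{\beta^I}$ that lie over $I^-$.
\end{definition}

The graph $Y$ is finite and connected. Say that the bit $I$ is \emph{visible} on an edge over $[t-1,t]$ if $[t-1,t]\not\subseteq I^-$. An edge of $Y$ is then determined by its unit interval and the values of its visible bits.

\begin{definition}[Lines]
Let $Z$ be a covering graph of $Y$. A \emph{line of type $\beta$} in $Z$ is a lift $\ell$ of $\ell_\beta$, and $\ell(t)$ is its vertex at position $t$. A path in $Z$ is \emph{straight} if it is a subpath of a line. The \emph{$I$--partner} $\ell^I$ of $\ell$ is the unique line of type $\beta^I$ that coincides with $\ell$ over $I^-$.
\end{definition}

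For each $I\in\Dy$ the map $\ell\mapsto\ell^I$ is an involution on the set of lines. The lines $\ell$ and $\ell^I$ leave their common vertex at position $m_I$ along different edges, because the bit $I$ is visible over $[m_I,m_I+1]$. A path in $Z$ is straight if and only if its projection to $Y$ is straight.

\subsection{The Universal Cover}\label{sub:cover}

Let $T$ be the universal cover of $Y$. It is a locally finite tree, which we identify with its vertex set. We write $[u,v]$ for the path from $u$ to $v$, and $|\sigma|$ for the number of edges of a path $\sigma$.

\begin{definition}
For $u,v\in T$ let
\[
\rho(u,v)=\max\Big(\sum_i|\sigma_i|^2\Big)^{1/2},
\]
where the maximum is over all subdivisions of $[u,v]$ into straight paths $\sigma_i$.
\end{definition}

\begin{lemma}\label{lem:rho}
The following hold:
\begin{enumerate}
\item $\rho$ is a metric, invariant under deck transformations.
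\item $|[u,v]|^{1/2}\le\rho(u,v)\le|[u,v]|$.
\item If $[u,v]$ contains a straight path $\sigma$, then $\rho(u,v)\ge|\sigma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Single edges are straight, which gives Items 2 and 3. It also shows that $\rho$ does not decrease when a path is extended. Deck transformations preserve straightness, so $\rho$ is invariant.

For the triangle inequality, let $c$ be the median of $u,v,w$. Cutting a subdivision of $[u,w]$ at $c$ gives subdivisions of $[u,c]$ and $[c,w]$ into straight paths. By Minkowski's inequality,
\[
\rho(u,w)\le\rho(u,c)+\rho(c,w)\le\rho(u,v)+\rho(v,w).\qedhere
\]
\end{proof}

We now choose a root $o\in T$ and direct all edges away from it. The idea is to remember the last value seen for each bit, and to keep going in the same direction of Hilbert space for as long as this memory is confirmed.

\begin{definition}[Pieces]
The \emph{memory} of an edge $e$ of $T$ is the vector $\mu(e)\in\{0,1\}^{\Dy}$ defined as follows. Consider the directed path that starts at $o$ and ends with $e$. Then $\mu(e)_I$ is the value of the bit $I$ on the last edge of this path on which it is visible, and $\mu(e)_I=0$ if there is no such edge.

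An edge $e'$ \emph{continues} $e$ if it starts where $e$ ends, the position changes in the same direction along both, and $\mu(e')=\mu(e)$. A \emph{piece} is a maximal directed path in which each edge continues the previous one.
\end{definition}

Every edge $e$ projects to an edge of $\ell_{\mu(e)}$. Hence the projection of an edge continuing $e$ is determined by $e$, and so at most one edge continues $e$. It follows that the pieces partition the edges of $T$ and that each piece is straight. The next lemma says that, conversely, a fixed proportion of any straight path lies in one piece.

\begin{lemma}\label{lem:piece}
For every straight path $\sigma$ with $|\sigma|\ge1$ there is a piece $P$ with $|P\cap\sigma|\ge|\sigma|/8$.
\end{lemma}

\begin{proof}
Let $\sigma$ lie on a line of type $\beta$, let $L=|\sigma|$, and let $c$ be the position of the vertex of $\sigma$ nearest to the root. On both sides of this vertex, the edges of $\sigma$ are directed away from it. Call a position $t\ne c$ in the interior of $\sigma$ a \emph{break} if the edge $e'$ of $\sigma$ leaving it does not continue the edge $e$ of $\sigma$ entering it.

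At a break we have $\mu(e')_I\ne\mu(e)_I$ for some $I$. This bit is visible on $e'$, so $\mu(e')_I=\beta_I$. It is visible on no edge of $\sigma$ between $c$ and $t$, as otherwise $\mu(e)_I=\beta_I$ too. Therefore
\begin{equation}\label{eq:break}
c\in I^-\quad\text{and}\quad t\text{ is an endpoint of }I^- .
\end{equation}

On at least one side of $c$, the path $\sigma$ has length at least $L/2$. Let $U$ be the open interval of real positions on that side whose distance from $c$ lies in $(L/4,L/2)$. If $t\in U$ is a break, then by \eqref{eq:break} it is an endpoint of a dyadic interval of length greater than $L/4$. All such endpoints are multiples of the least power of two exceeding $L/4$. Since $U$ has length $L/4$, it contains at most one break. Thus $U$ has an open subinterval of length $L/8$ without breaks, and the edges of $\sigma$ meeting this subinterval belong to a single piece.
\end{proof}

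Let $(\mathbf e_P)$ be an orthonormal family indexed by the pieces, and define
\[
\Phi(v)=\sum_P|P\cap[o,v]|\;\mathbf e_P .
\]

\begin{lemma}\label{lem:embed}
For all $u,v\in T$ we have $\norm{\Phi u-\Phi v}\le\rho(u,v)\le8\norm{\Phi u-\Phi v}$.
\end{lemma}

\begin{proof}
Let $c$ be the vertex of $[u,v]$ nearest to the root. A piece is a directed path, so it cannot have edges in both $[c,u]$ and $[c,v]$. Hence
\[
\norm{\Phi u-\Phi v}^2=\sum_P|P\cap[u,v]|^2 .
\]
The paths $P\cap[u,v]$ form a subdivision of $[u,v]$ into straight paths, which gives the first inequality. For any other such subdivision $(\sigma_i)$, Lemma \ref{lem:piece} yields
\[
\sum_P|P\cap[u,v]|^2\ge\sum_i\sum_P|P\cap\sigma_i|^2\ge\frac1{64}\sum_i|\sigma_i|^2 ,
\]
which gives the second.
\end{proof}

\subsection{The Finite Quotient}\label{sub:finite}

The deck group of $T\to Y$ is a finitely generated free group, hence residually finite. It acts freely on $T$ with finitely many orbits. Fix a representative of each orbit. Only finitely many non-trivial elements move one of these representatives by fewer than $N^2+N$ edges. Let $H$ be a normal subgroup of finite index containing none of them. By normality,
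\begin{equation}\label{eq:girth}
|[v,hv]|\ge N^2+N\qquad\text{for all }v\in T\text{ and }h\in H\setminus\{1\}.
\end{equation}
The function $\bar\rho=\min\{N,\lceil\rho\rceil\}$ is an integer-valued $H$--invariant metric on $T$.

\begin{definition}
The space $X_n$ is the vertex set of the finite covering graph $T/H$ of $Y$, with the metric
\[
d_n(Hu,Hv)=\min_{h\in H}\bar\rho(u,hv).
\]
We denote by $\Li_n$ the finite set of lines of $T/H$.
\end{definition}

All non-zero distances in $X_n$ lie in $\{1,\dots,N\}$. Passing to the quotient does not shorten the distances that we need.

\begin{lemma}\label{lem:dist}
For all $\ell\in\Li_n$, all positions $s,t$ and all $I\in\Dy_k$ with $k\ge1$,
\[
d_n(\ell(s),\ell(t))=|s-t|\qquad\text{and}\qquad d_n\big(\ell(r_I),\ell^I(r_I)\big)\ge2^{k-1}.
\]
\end{lemma}

\begin{proof}
Suppose $|[u,v]|\le N$. For $h\ne1$, \eqref{eq:girth} gives $|[u,hv]|\ge N^2$, so $\rho(u,hv)\ge N$ by Lemma \ref{lem:rho}. Since $\rho(u,v)\le N$, we obtain $d_n(Hu,Hv)=\lceil\rho(u,v)\rceil$.

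Now lift $\ell$ to a line of $T$. Its $I$--partner is a lift of $\ell^I$. The path between the lifts of $\ell(s)$ and $\ell(t)$ is straight. The path between the lifts of $\ell(r_I)$ and $\ell^I(r_I)$ consists of two straight paths of length $2^{k-1}$, which meet at position $m_I$. In both cases the path has at most $N$ edges, and the claims follow from Lemma \ref{lem:rho}.
\end{proof}

\begin{theorem}\label{thm:quotient}
The space $X_n$ is a $(16,\sqrt2)$--Hilbert quotient, and the set $A$ can be taken inside a sphere of radius $2^n$ centred at the origin. In particular, $\sup_n\Pi_2(X_n)<\infty$.
\end{theorem}

\begin{proof}
Let $\Psi=\psi\circ\Phi$, with $\psi$ as in Proposition \ref{prop:gauss}. Non-zero values of $\rho$ are at least $1$, so $\lceil\rho\rceil\le2\rho$. By Lemma \ref{lem:embed},
\[
\tfrac1{16}\,\bar\rho(u,v)\le\norm{\Psi u-\Psi v}\le\sqrt2\,\bar\rho(u,v).
\]
Put $A=\Psi(T)$ and $\pi(\Psi u)=Hu$. The left inequality shows that $\pi$ is well defined and $16$--Lipschitz. Given $u\in T$ and $y\in X_n$, there is a lift $v$ of $y$ with $\bar\rho(u,v)=d_n(Hu,y)$. The right inequality then gives the lifting condition. The last assertion follows from Proposition \ref{prop:markov}.
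\end{proof}

\section{Failure of Renorming}\label{sec:renorming}

In Subsection \ref{sub:energy} we bound from below the cost of renorming $X_n$. In Subsection \ref{sub:graph} we combine these spaces into one graph and prove the main theorem.

\subsection{The Energy of a Scale}\label{sub:energy}

Let $q\ge1$ and let $d'$ be a metric on $X_n$ with $d_n\le d'\le Dd_n$. For $\ell\in\Li_n$ and $I\in\Dy_k$, the \emph{speed} of $\ell$ over $I$ is
\[
v(\ell,I)=2^{-k}\,d'\big(\ell(l_I),\ell(r_I)\big).
\]
For $0\le k\le n$, the \emph{energy} $E_k$ is the average of $v(\ell,I)^q$ over $\Li_n\times\Dy_k$. By Lemma \ref{lem:dist} all speeds lie in $[1,D]$, so
\begin{equation}\label{eq:range}
1\le E_k\le D^q .
\end{equation}

\begin{theorem}\label{thm:lower}
Let $q\ge1$. If a metric $D$--equivalent to $d_n$ satisfies the $q$--fork inequality with constant $K$, then $DK\ge(n/4)^{1/q}$.
\end{theorem}

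\begin{proof}
Fix $1\le k\le n$. For $\ell\in\Li_n$ and $I\in\Dy_k$, apply the fork inequality to
\[
x=\ell(l_I)=\ell^I(l_I),\quad y=\ell(m_I)=\ell^I(m_I),\quad z=\ell(r_I),\quad w=\ell^I(r_I).
\]
Lemma \ref{lem:dist} gives $d'(z,w)\ge2^{k-1}$. Write $I^+$ for the right half of $I$ and divide by $2^{(k-1)q}$. We get
\begin{multline*}
2v(\ell,I)^q+2v(\ell^I,I)^q+K^{-q}\\
\le v(\ell,I^-)^q+v(\ell,I^+)^q+v(\ell^I,I^-)^q+v(\ell^I,I^+)^q .
\end{multline*}
The map $\ell\mapsto\ell^I$ permutes the finite set $\Li_n$. Averaging over $\ell$ and $I$ therefore gives
\[
4E_k+K^{-q}\le4E_{k-1}.
\]
Summing over $k$ and using \eqref{eq:range}, we conclude that $nK^{-q}\le4D^q$.
\end{proof}

The finiteness of $\Li_n$ is essential here. The same forks occur in $(T,\rho)$, but by Lemma \ref{lem:embed} and Example \ref{ex:hilbert} that space has a $2$--fork renorming with $D=8$ and $K=2$.

\subsection{A Graph of Bounded Degree}\label{sub:graph}

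The spaces $X_n$ are far from geodesic. The following lemma, proved in the appendix, shows that this is not the source of the phenomenon.

\begin{lemma}\label{lem:graph}
Let $(X,d)$ be the vertex set of a connected, locally finite, simple graph with positive integer edge lengths, equipped with the path metric. Suppose that the length of each edge equals the distance between its endpoints and is at least the degree of each of them. If $X$ is a Hilbert quotient, then there are a connected unweighted graph $G$ of maximum degree at most three, which is a Hilbert quotient, and a map $\iota:X\to G$ with
\[
d(x,y)\le d_G(\iota x,\iota y)\le3d(x,y).
\]
\end{lemma}

\begin{theorem}[Main theorem]\label{thm:main}
There is a connected graph $G$ of maximum degree three whose path metric $d_G$ has the following properties.
\begin{enumerate}
\item It is a Hilbert quotient, and hence Markov $2$--convex.
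\item It has no $q$--fork renorming for any $q\in[1,\infty)$.
\item For every metric $d'$ equivalent to $d_G$, some asymptotic cone of $(G,d')$ has branching geodesics.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof has three steps.

\emph{Step 1: the graph.} Choose a non-decreasing sequence of integers
\[
M_n\ge|X_{n-1}|+|X_n|+|X_{n+1}|,
\]
where $X_0=\emptyset$, and put $R_n=2^nM_n$. Then $R_{n+1}\ge2R_n$. Let $X$ be the disjoint union of the $X_n$, $n\ge1$. Join distinct $x,y\in X_n$ by an edge of length $M_nd_n(x,y)\le R_n$. Join every point of $X_n$ to every point of $X_{n+1}$ by an edge of length $R_{n+1}$.

A path that leaves $X_n$ and returns to it has length at least $2R_n$. So the path metric $d$ restricts to $M_nd_n$ on $X_n$. For $m<n$, the distance from a point of $X_m$ to a point of $X_n$ is $R_{m+1}+\dots+R_n$, which lies in $[R_n,2R_n]$. In particular every edge realises the distance between its endpoints, and its length is at least their degrees by the choice of the $M_n$.

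Let $A_n$ be the set given by Theorem \ref{thm:quotient}. Place the sets $M_nA_n$ in mutually orthogonal subspaces. For $m<n$, the distance from a point of $M_mA_m$ to a point of $M_nA_n$ is $(R_m^2+R_n^2)^{1/2}$, which lies in $[R_n,\sqrt2R_n]$. Hence $X$ is a $(16,\sqrt2)$--Hilbert quotient. Let $G$ be the graph given by Lemma \ref{lem:graph}. Item 1 follows from that lemma and Proposition \ref{prop:markov}.

\emph{Step 2: no fork renorming.} Let $d_G\le d'\le Dd_G$. The formula
\[
d'_n(x,y)=d'(\iota x,\iota y)/M_n
\]
defines a metric on $X_n$ with $d_n\le d'_n\le3Dd_n$. If $d'$ satisfied the $q$--fork inequality with constant $K$, then so would every $d'_n$. Theorem \ref{thm:lower} would give $3DK\ge(n/4)^{1/q}$ for all $n$, which is absurd. This proves Item 2.

\emph{Step 3: branching geodesics.} Let $d'$ and $d'_n$ be as in Step 2, with no fork inequality assumed. We use the speeds and energies of $d'_n$ with $q=2$. Put $j=\lfloor\sqrt n\rfloor$. By \eqref{eq:range}, some $k\in\{j,2j,\dots,j^2\}$ satisfies $E_{k-j}-E_k\le9D^2/j$.

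For $\ell\in\Li_n$ and $I\in\Dy_k$, consider the $2^j$ speeds $v(\ell,J)$ with $J\in\Dy_{k-j}$ and $J\subseteq I$. Let $\bar v(\ell,I)$ be their mean and $V(\ell,I)$ their variance. The triangle inequality gives $\bar v(\ell,I)\ge v(\ell,I)$, so
\[
\Delta(\ell,I)=V(\ell,I)+\big(\bar v(\ell,I)^2-v(\ell,I)^2\big)
\]
is a sum of two non-negative terms. Its average is $E_{k-j}-E_k$. The average of $\Delta(\ell^I,I)$ is the same, so we can choose $\ell$ and $I$ with
\begin{equation}\label{eq:defect}
\Delta(\ell,I)+\Delta(\ell^I,I)\le18D^2/j .
\end{equation}

Make these choices for every $n$. Form the asymptotic cone of $(G,d')$ with scaling factors $2^kM_n$ and base points $\iota\ell(l_I)$, and call its metric $d_\infty$. For $s\in[0,1]$, let $\gamma(s)$ and $\gamma'(s)$ be the points represented by
\[
\iota\ell\big(l_I+\lfloor2^ks\rfloor\big)\qquad\text{and}\qquad\iota\ell^I\big(l_I+\lfloor2^ks\rfloor\big).
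\]
Let $v\in[1,3D]$ be the ultralimit of $v(\ell,I)$. By \eqref{eq:defect}, $\bar v(\ell,I)$ has the same ultralimit and $V(\ell,I)\to0$.

Let $s<s'$. By the triangle inequality along the intervals $J$ and the Cauchy--Schwarz inequality, the rescaled distance between the points representing $\gamma(s)$ and $\gamma(s')$ is at most
\[
(s'-s)\,\bar v(\ell,I)+V(\ell,I)^{1/2}+O(D2^{-j}).
\]
Hence $d_\infty(\gamma(s),\gamma(s'))\le v(s'-s)$. Since $d_\infty(\gamma(0),\gamma(1))=v$, all these inequalities are equalities, and $\gamma$ is a constant-speed geodesic. The same argument applies to $\gamma'$. The two geodesics agree on $[0,\frac12]$ because $\ell$ and $\ell^I$ agree over $I^-$. Finally, Lemma \ref{lem:dist} gives $d_\infty(\gamma(1),\gamma'(1))\ge\frac12$. This proves Item 3.
\end{proof}

\section{Consequences}\label{sec:consequences}

We now compare Theorems \ref{thm:lower} and \ref{thm:main} with what holds for general metric spaces, and for Banach spaces.

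\subsection{Sharpness of the lower bound}

The \emph{aspect ratio} of a finite metric space is its diameter divided by its least non-zero distance. For $X_n$ it is at most $2^n$.

\begin{lemma}\label{lem:snow}
Let $q\ge2$ and $n\ge2$. Every metric space of aspect ratio at most $2^n$ has a $2$--equivalent metric satisfying the $q$--fork inequality with constant $K=O_q(n^{1/q})$.
\end{lemma}

\begin{proof}
The snowflake $d'=d^{1-1/n}$ is a metric and is $2$--equivalent to $d$. Put $r=q(1-1/n)\ge1$ and
\[
S=2d(x,y)^r+d(y,z)^r+d(y,w)^r .
\]
By the triangle inequality and convexity, both $d(x,z)^r+d(x,w)^r$ and $d(z,w)^r$ are at most $2^{r-1}S$. The left side of \eqref{eq:fork} for $d'$ is therefore at most $(2^{-q/n}+2^{q-1}K^{-q})S$, while the right side is $S$. It suffices to take $K^{-q}=2^{1-q}(1-2^{-q/n})$.
\end{proof}

Thus, for each $q\ge2$, the least value of $DK$ over $q$--fork renormings of $X_n$ has order exactly $n^{1/q}$. In the worst case, a bound on $\Pi_2$ does not improve the estimate that holds for all metric spaces of the same aspect ratio.

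\subsection{Lipschitz quotients}

Among Banach spaces, having a $p$--fork renorming is equivalent to Markov $p$--convexity, so it is inherited by Lipschitz quotients \cite{MN}. Among metric spaces it is not. The graph $G$ is a Lipschitz quotient of a subset of Hilbert space, which satisfies the $2$--fork inequality by Example \ref{ex:hilbert}, and $G$ has no fork renorming of any exponent. So the two bi-Lipschitz invariants, which agree on Banach spaces, already differ on graphs of degree three.

\subsection{Non-branching targets}

Pulling back the metric along a bi-Lipschitz embedding gives an equivalent metric. By Item 3 of Theorem \ref{thm:main}, the graph $G$ therefore has no bi-Lipschitz embedding into any space whose asymptotic cones are all free of branching geodesics. This covers uniformly convex Banach spaces, whose ultrapowers are strictly convex, and Alexandrov spaces of non-negative curvature. Markov convexity cannot detect this obstruction, since $G$ is Markov $2$--convex.

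\section{Conclusion}

We have answered the nonlinear renorming problem for Markov convexity in the negative. The failure persists for graphs of bounded degree, for arbitrary loss in the exponent, and for the purely qualitative requirement that geodesics in asymptotic cones do not branch.

Our construction uses covers of very large degree and gives no control on the doubling constant. It would be interesting to know whether renorming is possible for geodesic doubling spaces, or for Cayley graphs of finitely generated groups. The same question can be asked for the umbel convexity of \cite{BG}. There the forks have infinitely many prongs, and averaging over a finite set of lines is no longer available.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:graph}}

Let $\pi:A\to X$ witness that $X$ is an $(a,b)$--Hilbert quotient, with $A\subseteq\mathcal H$.

\paragraph{Step 1: the graph $G$.}
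Replace each vertex $x$ by a path $C_x$ with $\deg(x)$ vertices, numbered from $0$, one for each edge at $x$. Replace each edge $\{x,y\}$ by a path $P_{xy}$ with $d(x,y)$ edges, joining the corresponding vertices of $C_x$ and $C_y$. The resulting graph $G$ is connected and has maximum degree at most three. Each $P_{xy}$ is at least as long as $C_x$ and $C_y$. Hence, for $x\ne y$, $p\in C_x$ and $p'\in C_y$,
\begin{equation}\label{eq:three}
d(x,y)\le d_G(p,p')\le3d(x,y).
\end{equation}
We let $\iota x$ be any vertex of $C_x$.

\paragraph{Step 2: a graph above $G$.}
For each $u\in A$ take a copy $C_u$ of $C_{\pi u}$. For each pair $u,v\in A$ such that $\{\pi u,\pi v\}$ is an edge and $\norm{u-v}\le b\,d(\pi u,\pi v)$, take a copy $P_{uv}$ of $P_{\pi u\,\pi v}$, attached to the corresponding vertices of $C_u$ and $C_v$. This gives a graph $\widetilde G$ and a surjective graph homomorphism $\tau:\widetilde G\to G$. By the lifting condition for $\pi$, every edge of $G$ at $\tau p$ is the image of an edge at $p$. So paths in $G$ can be lifted from any prescribed lift of their first vertex.

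\paragraph{Step 3: a map to Hilbert space.}
Take unit vectors $\mathbf e_u$, one for each $u\in A$, and $\mathbf e_{uv}$, one for each path $P_{uv}$, all orthogonal to each other and to $\mathcal H$. Define $F$ on the vertex of $C_u$ numbered $i$ by
\[
F=u+i\,\mathbf e_u .
\]
On $P_{uv}$, interpolate linearly between the values at the two ends and add $r(p)\,\mathbf e_{uv}$, where $r(p)$ is the distance from $p$ to the nearer end of $P_{uv}$. We put $r=0$ on the paths $C_u$.

The numbers $i$ at the two ends of $P_{uv}$ are smaller than its length. Consequently $F$ changes by at most $b+3$ along every edge of $\widetilde G$. Lifting a shortest path, we see that for every $p\in\widetilde G$ and $y\in G$ there is $p'\in\tau^{-1}(y)$ with
\begin{equation}\label{eq:colip}
\norm{Fp-Fp'}\le(b+3)\,d_G(\tau p,y).
\end{equation}

\paragraph{Step 4: the Lipschitz bound.}
Let $p,p'\in\widetilde G$ and $\delta=\norm{Fp-Fp'}$. We claim that
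\begin{equation}\label{eq:lip}
d_G(\tau p,\tau p')\le\big(2+3a(2b+7)\big)\,\delta .
\end{equation}

Suppose first that $p\in C_u$ and $p'\in C_v$, with numbers $i$ and $i'$. If $\pi u\ne\pi v$, then \eqref{eq:three} gives
\[
d_G(\tau p,\tau p')\le3a\norm{u-v}\le3a\delta .
\]
If $\pi u=\pi v$, then $d_G(\tau p,\tau p')\le|i-i'|\le\norm{i\,\mathbf e_u-i'\mathbf e_v}\le\delta$. In both cases the distance is at most $3a\delta$.

Suppose next that $p$ and $p'$ are interior vertices of the same $P_{uv}$, with $s$ edges between them. Looking at the component in $\mathcal H$,
\[
\delta\ge\frac{s\,\norm{u-v}}{d(\pi u,\pi v)}\ge\frac sa ,
\]
so $d_G(\tau p,\tau p')\le a\delta$.

In the remaining cases, the coordinates along the vectors $\mathbf e_{uv}$ show that $r(p)\le\delta$ and $r(p')\le\delta$. Move $p$ and $p'$ by $r(p)$ and $r(p')$ edges to vertices $\hat p$ and $\hat p'$ lying on paths of the form $C_u$. Then $\norm{F\hat p-F\hat p'}\le(2b+7)\delta$, and the first case gives
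\[
d_G(\tau p,\tau p')\le2\delta+d_G(\tau\hat p,\tau\hat p')\le2\delta+3a(2b+7)\delta .
\]
This proves \eqref{eq:lip}.

By \eqref{eq:lip}, the assignment $Fp\mapsto\tau p$ is a well-defined Lipschitz map from $F(\widetilde G)$ onto $G$. By \eqref{eq:colip} it satisfies the lifting condition. Hence $G$ is a Hilbert quotient.\qed

\end{document}
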